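\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\frp}{\mathfrak p}
\newcommand{\Ebar}{\overline E}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\st}{\mathrm{st}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\fun}{\varphi\text{-}\mathrm{uni}}
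\newcommand{\mn}{\mathrm{min}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfl}{\mathbf l}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sN}{\mathsf N}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Wiles defect of Hecke algebras via Koszul complexes and homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wiles defect of a Hecke algebra at a newform compares the length of a cotangent space with the length of a congruence module. B\"ockle, Khare and Manning expressed it, for Hilbert modular forms of parallel weight two, as a sum of explicit local terms.

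We give a short proof of their formula. The defect can be read off from the map from a Koszul complex to a free resolution. Each local deformation ring that contributes is a hypersurface in a cone cut out by quadrics, and on such a cone the answer follows by comparing two degrees. The argument also corrects one coefficient: a unipotent place with a chosen Frobenius eigenvalue contributes $2n_v/e$, not $3n_v/e$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a finite flat local algebra over a $p$-adic integer ring $\cO$ of ramification index $e$, and let $\lambda\colon T\to\cO$ be an augmentation with kernel $\frp$. The numerical criterion of Wiles and Lenstra \cite{Wiles,Lenstra} concerns the two modules
\[
\Phi_\lambda(T)=\frp/\frp^2,\qquad \Psi_\lambda(T)=\cO/\lambda(T[\frp]).
\]
When the first is finite, it says that $T$ is a complete intersection exactly when the \emph{Wiles defect}
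\[
\delta_\lambda(T)=\frac{\ell(\Phi_\lambda(T))-\ell(\Psi_\lambda(T))}{e}
\]
vanishes. Hecke algebras can fail to be complete intersections when a Steinberg or unipotent condition is imposed at a place where the residual representation is scalar. Their defects are the subject of the papers \cite{BKM1,BKM2} of B\"ockle, Khare and Manning. Here we give a simpler proof of the main theorem of the second paper, \cite[Theorem 6.5]{BKM2}.

\subsection{The main theorem and a particular case}

Let $\rho$ be the Galois representation of a newform. At a place $v$ where $\rho$ is Steinberg, let $n_v$ be the largest $n$ such that $\rho|_{G_v}$ is scalar modulo $\varpi^n$. The basic case is \cite[Theorem 1.1]{BKM2}.

\begin{theorem}\label{thm:intro}
Let $NQ$ be squarefree, let $p\nmid 2NQ$, and let $f\in S_2(\Gamma_0(NQ))$ be a newform with coefficients in $\cO$. Suppose that $\rhobar_f$ is irreducible and is ramified at every prime dividing $N$. Let $R^\st$ classify its deformations with cyclotomic determinant that are Steinberg at the primes dividing $Q$, flat at $p$ and minimal elsewhere. Let $H$ be the cohomology, localized at the maximal ideal of $f$, of the Shimura curve or set of discriminant $Q$ and level $\Gamma_0(N)$, and let $\T^\st$ be its Hecke algebra. At the augmentation $\lambda$ given by $f$,
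\[
\delta_\lambda(R^\st)=\delta_\lambda(\T^\st)=\delta_\lambda(H)=\sum_{q\mid Q}\frac{2n_q}{e}.
\]
\end{theorem}

The main theorem, Theorem \ref{thm:main} below, holds over any totally real field. At each bad place it allows a minimal, unrestricted, Steinberg, unipotent or $\varphi$-unipotent condition, the last meaning unipotent with a chosen Frobenius eigenvalue. It states that $R^\tau\cong\T^\tau$ for such a collection $\tau$ of conditions, and that
\begin{equation}\label{eq:main}
\delta_\lambda(R^\tau)=\delta_\lambda(\T^\tau)
=\sum_{v\in\Sigma^\st}\frac{2n_v}{e}
+\sum_{v\in\Sigma^{\fun}}\frac{2n_v}{e}
+\sum_{v\in\Sigma^\uni}\frac{n_v}{e}.
\end{equation}

\emph{This differs from the statement in \cite{BKM2}, where the middle sum has coefficient $3$.} That statement is false whenever the middle sum is nonzero. In \S\ref{sec:slip} we trace the discrepancy to a single exponent, and we check by a separate argument that the coefficient cannot exceed $2$.\footnote{References to \cite{BKM2} are to the arXiv version of August 2021. We have not compared the corrected value with the journal version or with \cite[\S5]{IKM2}, and we claim no priority for it.}

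\subsection{Main ideas of the proof}

Present a ring as $P/(\bff)$, with a free resolution $L$ of length $h$. The Koszul complex of $\bff$ maps to $L$. Specializing at $\lambda$ and taking homology in degree $h$ gives a map to a free $\cO$-module of rank one, and we call the length of its cokernel the \emph{index}. In dimension one the index is $e\,\delta_\lambda$. Since complexes can be tensored, it is additive in tensor products and unchanged by regular sequences.

Suppose next that the $f_i$ are quadratic forms, and that $L_h$ is generated in a single degree $h+s$. The $h$-th Koszul module is generated in degree $2h$, so the map between them has entries of degree $h-s$. Dividing the coordinates of $\lambda$ by $\varpi^n$ therefore lowers the index by $(h-s)n$. If the ring is a complete intersection at the new point, the index there is zero. The index at $\lambda$ is then $(h-s)n$.

To apply this, write the images of Frobenius and of a generator of tame inertia as $1+X+\sB$ and $1+\sN$, with $\sN$ of trace zero. Here $X=0$, except in the $\varphi$-unipotent case, where $1+X$ is the chosen eigenvalue. One equation fixes the determinant of Frobenius. It is a nonzerodivisor and so does not affect the index. All the other equations are quadratic forms:
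\[
\begin{array}{c|l|c|c|c}
\text{condition}&\text{equations}&h&s&h-s\\ \hline
\st&\det\sN,\ \sN\sB,\ \det\sB&3&1&2\\
\fun&\det\sN,\ \sN\sB,\ \det\sB,\ X\sN&4&2&2\\
\uni&\det\sN,\ \sN\sB&3&2&1
\end{array}
\]
The vertex of each cone is the trivial representation, so $n_v$ is the number of times that $\lambda$ can be divided by $\varpi$. The last column gives the coefficients in \eqref{eq:main}.

\subsection{Context and earlier work}

The plan of passing from local to global defects by patching is due to \cite{BKM2}. There the local defect is defined by means of continuous Andr\'e--Quillen cohomology and a formula of Venkatesh. It is computed by choosing a complete intersection cover of each local ring, with computer algebra in the two unipotent cases.

The closest later work is that of Iyengar, Khare and Manning. They define congruence modules in any codimension through Ext groups, and prove invariance of the defect under regular sequences from a structure theorem for the Ext algebra \cite{IKM1}. In \cite{IKM2} they use this theory to reprove and refine the results of \cite{BKM2}, finding congruence ideals and cotangent spaces separately. Their Steinberg case goes through determinantal rings. Khan and Maithani \cite{KM} extend that computation to all rings of maximal minors, by finding the annihilator of the kernel of a complete intersection cover.

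The proof below needs neither theory and chooses no cover. It computes no congruence ideal or cotangent space of a deformation ring, and it treats the three conditions together. On the global side we quote Taylor--Wiles--Kisin patching only for \emph{unrestricted} local conditions, where the defect is zero. The other cases of $R^\tau=\T^\tau$ follow by base change. No result of \cite{BKM2,IKM1,IKM2,KM} is used in the proof.

Several ingredients are borrowed. The comparison of a Fitting ideal with an annihilator underlies \cite{Lenstra}. Its description by products in Koszul homology goes back to the criteria of Tate, Assmus and Wiebe (see \cite[\S2.3]{BH}). Fakhruddin and Khare, following Venkatesh, apply that description to the kernel of a cover in the appendix to \cite{BKM2}. The map from a Koszul complex to a resolution is a standard tool in linkage theory. Up to a change of variables, the local equations are those of \cite{Shotton1,Calegari,BKM2}; we verify them again. Deducing flatness of a global deformation ring from the Cohen--Macaulay property is an argument of \cite{KW,Snowden}. What we add is the use of the index in all dimensions, and its evaluation by scaling.

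\subsection{Structure of this paper}

Sections \ref{sec:dimone} and \ref{sec:cones} contain the commutative algebra. Section \ref{sec:def} fixes the deformation problems, and \S\ref{sec:local} justifies the table above. The main theorem is proved in \S\ref{sec:global}, and Theorem \ref{thm:intro} is deduced in \S\ref{sec:modules}.

\subsection{Notation}

Throughout, $p>2$ and $E/\Q_p$ is a finite extension with integers $\cO$, uniformizer $\varpi$, residue field $k$ and ramification index $e$. Length over $\cO$ is written $\ell$, and $M[I]$ is the submodule of $M$ killed by $I$. An augmentation is an $\cO$-algebra map to $\cO$. We identify augmentations of $\cO[x_1,\dots,x_m]$ with vectors in $\cO^m$. The Koszul complex of a sequence $\bff$ is $\Kos(\bff)$.

For a finite place $v$ of a number field, $G_v\supset I_v$ are the decomposition and inertia groups, $\Frob_v\in G_v$ is a fixed arithmetic Frobenius, and $q_v$ is the norm of $v$. The $p$-adic cyclotomic character is $\varepsilon$.

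\section{Wiles defect in dimension one as an index}\label{sec:dimone}

Let $P$ be a Noetherian $\cO$-algebra with an augmentation $\lambda$, and write $(-)|_\lambda$ for $-\otimes_{P,\lambda}\cO$. Let $\bff=(f_1,\dots,f_r)$ be a sequence in $\ker\lambda$. Suppose that $P/(\bff)$ has a resolution $L$ by finite free modules with $L_i=0$ for $i>h$. The map $\Kos(\bff)\to P/(\bff)$ lifts to a chain map $\mu\colon\Kos(\bff)\to L$, unique up to homotopy. The differential of $\Kos(\bff)|_\lambda$ is zero, so $\mu$ induces
\begin{equation}\label{eq:mu}
\textstyle\bigwedge^h\cO^r\longrightarrow
\ker\bigl(L_h|_\lambda\to L_{h-1}|_\lambda\bigr)=\Tor_h^P(P/(\bff),\cO).
\end{equation}
The target is a free $\cO$-module.

\begin{definition}
The sequence $\bff$ is \emph{admissible} at $\lambda$ if $L$ and $h$ can be chosen so that the target of \eqref{eq:mu} has rank one. Its \emph{index} $\ind_\lambda(\bff)$ is then the length of the cokernel of \eqref{eq:mu}.
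\end{definition}

In this case $h$ is the top degree in which $\Tor^P(P/(\bff),\cO)$ is nonzero, so the index does not depend on $L$ or $\mu$. A flat base change of augmented algebras, such as a localization or a completion, does not change \eqref{eq:mu}.

\begin{proposition}\label{prop:dimone}
Let $P=\cO[[x_1,\dots,x_m]]$. Suppose that $T=P/(\bff)$ is finite and flat over $\cO$ and that $\Phi_\lambda(T)$ is finite. Then $\bff$ is admissible at $\lambda$, and $\ind_\lambda(\bff)=e\,\delta_\lambda(T)$.
\end{proposition}

\begin{proof}
Let $\frp$ be the kernel of $\lambda$ on $T$. Since $\frp/\frp^2$ is finite, $T[1/p]=E\times T'$ with $\lambda$ the first projection. Hence $T[\frp]=T\cap(E\times0)$ has rank one, and $\lambda$ is injective on it.

By the Auslander--Buchsbaum formula we may take $h=m$. Translate the variables so that $\lambda(x_j)=0$. Then $\Kos(\bfx)$ resolves $\cO$, so \eqref{eq:mu} is the map induced on $H_m$ by
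\[
\Kos(\bff)\otimes_P\Kos(\bfx)\longrightarrow T\otimes_P\Kos(\bfx).
\]
On the right $H_m=T[\frp]$, which proves admissibility.

Write $f_i=\sum_jc_{ij}x_j$, and let $\theta_i$ and $\theta'_j$ be the generators of the two Koszul complexes. The elements $\theta_i-\sum_jc_{ij}\theta'_j$ are cycles. Their $m$-fold products generate $H_m$ on the left, because the quasi-isomorphism to $\Kos(\bff)|_\lambda$ takes them to generators of $\bigwedge^m\cO^r$. Their images in $T[\frp]$ are, up to sign, the $m\times m$ minors of $(c_{ij})$.

Now apply $\lambda$. The matrix $(\lambda(c_{ij}))$ presents $\Phi_\lambda(T)$, so its $m\times m$ minors generate an ideal of colength $\ell(\Phi_\lambda(T))$. The ideal $\lambda(T[\frp])$ has colength $\ell(\Psi_\lambda(T))$. The index is the difference.
\end{proof}

\section{Wiles defect for sections of cones}\label{sec:cones}

\subsection{Properties of the index}

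\begin{lemma}\label{lem:index}
Let $\bff$ and $\bfg$ be sequences in $\ker\lambda$.
\begin{enumerate}
\item If $(\bff)$ is generated by a regular sequence of length $h$, then $\Tor_h^P(P/(\bff),\cO)\cong\cO$ and \eqref{eq:mu} is surjective.
\item If $\bff$ is admissible and $\bfg$ is regular on $P/(\bff)$, then $(\bff,\bfg)$ is admissible of index $\ind_\lambda(\bff)$.
\item If $\bff$ and $\bfg$ are admissible and the tensor product of their resolutions is acyclic, then $(\bff,\bfg)$ is admissible of index $\ind_\lambda(\bff)+\ind_\lambda(\bfg)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L$ be the Koszul complex of the regular sequence. Expressing that sequence in terms of $\bff$ gives a chain map $L\to\Kos(\bff)$. Its composite with $\mu$ lifts the identity of $P/(\bff)$, so it is homotopic to the identity of $L$.

(2), (3) Let $\mu'\colon\Kos(\bfg)\to L'$ be the identity map in case (2), and the map to the resolution in case (3). Let $h'$ be the length of $L'$. In both cases $L\otimes L'$ resolves $P/(\bff,\bfg)$, and $\mu\otimes\mu'$ is a comparison map. By the K\"unneth formula over $\cO$,
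\[
H_{h+h'}\bigl((L\otimes L')|_\lambda\bigr)=H_h(L|_\lambda)\otimes_\cO H_{h'}(L'|_\lambda);
\]
there is no Tor term, because both top homology modules are free. The only component of $\mu\otimes\mu'$ in degree $h+h'$ is $\mu_h\otimes\mu'_{h'}$. So the image is the tensor product of the two images, and the colengths add.
\end{proof}

\subsection{Scaling}

\begin{definition}
A \emph{cone with invariants $(h,s)$} is a flat $\cO$-algebra $C=\cO[x_1,\dots,x_m]/(\bff)$ such that
\begin{itemize}
\item the $f_i$ are quadratic forms;
\item $C/\varpi$ is Cohen--Macaulay of dimension $m-h$;
\item for some linear system of parameters $\bfl$ of $C/\varpi$, the socle of $C/(\varpi,\bfl)$ lies in the single degree $s$.
\end{itemize}
An augmentation $\lambda_0$ of $C$ is a \emph{complete intersection point} if $(\bff)$ can be generated by $h$ elements locally at the maximal ideal $(\varpi,\ker\lambda_0)$.
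\end{definition}

\begin{proposition}\label{prop:scale}
Let $C$ be a cone with invariants $(h,s)$, let $\lambda_0$ be a complete intersection point, and let $\lambda=\varpi^n\lambda_0$ with $n\ge0$. Then $\bff$ is admissible at $\lambda$, and
\[
\ind_\lambda(\bff)=(h-s)n.
\]
\end{proposition}

\begin{proof}
Let $L$ be the minimal graded free resolution of $C$ over $\cO[\bfx]$, and choose $\mu$ to preserve degrees. As $(\varpi,\bfl)$ is regular on $C$, the reduction of $L$ modulo this sequence is the minimal resolution of $C/(\varpi,\bfl)$ over a polynomial ring in $h$ variables over $k$. Computing Tor by the Koszul complex on these variables shows that $L$ has length $h$, and that $L_h\otimes k$ is the socle with degrees raised by $h$. Thus $L_h$ is generated in degree $h+s$.

Locally at $(\varpi,\ker\lambda_0)$, the ideal $(\bff,\varpi)$ has height $h+1$, so the $h$ local generators of $(\bff)$ form a regular sequence. Let $\partial\colon L_h\to L_{h-1}$ be the differential. By Lemma \ref{lem:index}(1), the kernel of $\partial|_{\lambda_0}$ has rank one and equals the image of $\mu_h|_{\lambda_0}$.

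The entries in any one row of $\partial$ are forms of the same degree. Passing from $\lambda_0$ to $\lambda$ multiplies each row by a nonzero scalar, so the kernel does not change. The entries of $\mu_h$ are forms of degree $2h-(h+s)$, so $\mu_h|_\lambda=\varpi^{(h-s)n}\mu_h|_{\lambda_0}$.
\end{proof}

For example, the $2\times2$ minors of a generic $2\times m$ matrix define a cone with invariants $(m-1,1)$ that is smooth away from the vertex. The resulting index $(m-2)n$ agrees with the defect found in \cite[Proposition 4.2]{IKM2} and \cite{KM}.

\begin{theorem}\label{thm:algebra}
For $1\le i\le t$ let $C_i$ be a cone with invariants $(h_i,s_i)$, and let $\lambda_i$ be $\varpi^{n_i}$ times a complete intersection point. Let $\widehat C_i$ be the completion at $(\varpi,\ker\lambda_i)$, and put
\[
A=(\widehat C_1\cotimes_\cO\cdots\cotimes_\cO\widehat C_t)[[z_1,\dots,z_j]].
\]
Let $T=A/(\bfg)$, where $\bfg$ consists of $\dim A-1$ elements of the maximal ideal, and suppose that $T$ is finite over $\cO$. Then $T$ is flat over $\cO$. If $\lambda$ is an augmentation of $T$ that induces the $\lambda_i$, and $\Phi_\lambda(T)$ is finite, then
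\[
\delta_\lambda(T)=\sum_i\frac{(h_i-s_i)n_i}{e}.
\]
\end{theorem}

\begin{proof}
The ring $A$ is a completed local ring of $(\bigotimes_iC_i)[z_1,\dots,z_j]$, which is flat over $\cO$ with Cohen--Macaulay special fiber. So $A$ is Cohen--Macaulay, and the system of parameters $(\bfg,\varpi)$ is a regular sequence. In particular $T$ is flat.

Write $A=P/(\bff^{(1)},\dots,\bff^{(t)})$, where $P$ is a power series ring over $\cO$ and $\bff^{(i)}$ defines $C_i$. Since the $C_i$ are flat, any tensor product over $\cO$ of their resolutions is acyclic, and it stays so after flat base change to $P$. Lift $\bfg$ to $P$. Proposition \ref{prop:dimone} and Lemma \ref{lem:index}(2),(3) give
\[
e\,\delta_\lambda(T)=\ind_\lambda(\bff^{(1)},\dots,\bff^{(t)},\bfg)=\sum_i\ind_{\lambda_i}(\bff^{(i)}).
\]
Now apply Proposition \ref{prop:scale}.
\end{proof}

\section{Galois deformation rings}\label{sec:def}

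Let $F$ be a totally real field in which $p$ is unramified, and let $\Sigma$ be a finite set of finite places not dividing $p$. Let $\rho\colon G_F\to\GL_2(\cO)$ be attached to a Hilbert newform $f$ of parallel weight two and trivial character, with level supported in $\Sigma$. Thus $\det\rho=\varepsilon$. We assume that $\rhobar|_{G_{F(\zeta_p)}}$ is absolutely irreducible. The additional Taylor--Wiles condition for $p=5$ is vacuous, since then $\sqrt5\notin F$. Extending $E$ changes neither $\delta_\lambda$ nor $n_v/e$, so we take $E$ large.

Choose $\tau_v\in\{\mn,\square,\st,\uni,\fun\}$ for each $v\in\Sigma$. Write $\Sigma^\mn,\Sigma^\square,\dots$ for the corresponding subsets, and put $\Sigma^\spe=\Sigma^\st\cup\Sigma^\uni\cup\Sigma^{\fun}$. We assume:
\begin{itemize}
\item for $v\in\Sigma^\mn$, the conductor exponent of $\rho$ at $v$ equals the conductor exponent $a_v$ of $\rhobar$;
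\item for $v\in\Sigma^\spe$, there is an unramified character $\chi_v$ with $\chi_v^2=1$ and
\begin{equation}\label{eq:steinberg}
\rho|_{G_v}\sim\chi_v\otimes\begin{pmatrix}\varepsilon&*\\0&1\end{pmatrix}.
\end{equation}
\end{itemize}
This is the setting of \cite[\S6]{BKM2}. The conditions on the level of $f$ are implicit there in the existence of $\lambda$.

\subsubsection*{Local deformation rings}

All lifts have determinant $\varepsilon$. Let $R_v^\square$ be the universal lifting ring of $\rhobar|_{G_v}$. For $v\mid p$ let $R_v^\fl$ be the quotient classifying flat lifts. For $v\in\Sigma$, the other local rings are reduced and flat over $\cO$ by definition, and are specified by their $\Ebar$-points. Call a lift \emph{Steinberg} if it has the shape \eqref{eq:steinberg}, with the same $\chi_v$.
\begin{itemize}
\item $R_v^\mn$ is the quotient of $R_v^\square$ given by the lifts of conductor exponent $a_v$.
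\item $R_v^\st$ is the quotient given by the Steinberg lifts.
\item $R_v^\uni$ is the quotient given by the lifts that are Steinberg or unramified.
\item $R_v^{\fun}$ is a quotient of $R_v^\square[[X]]$. Put $u_v=\chi_v(\Frob_v)(1+X)$. Its points are the Steinberg lifts with $X=0$, and the unramified lifts with $u_v$ an eigenvalue of $\Frob_v$.
\end{itemize}
The last ring is finite over $R_v^\square$, since $u_v$ satisfies the characteristic polynomial of $\Frob_v$.

We use the following standard facts; see \cite[\S2.4]{CHT}, \cite[Theorem 2.5]{Shotton2} and \cite[Proposition 4.3]{BKM1}.

\begin{proposition}\label{prop:standard}
For $v\mid p$, the ring $R_v^\fl$ is a power series ring over $\cO$ in $3+[F_v:\Q_p]$ variables. For $v\in\Sigma$, the rings $R_v^\square$ and $R_v^\mn$ are reduced complete intersections, flat over $\cO$ of relative dimension $3$.
\end{proposition}

For $R_v^\mn$, note that lifting preserves the Swan conductor. If $\rhobar^{I_v}=0$, this gives $R_v^\mn=R_v^\square$. Otherwise $R_v^\mn$ is the minimally ramified lifting ring of \cite{CHT}, which is a power series ring.

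\subsubsection*{Global deformation rings}

Let $R$ classify the deformations of $\rhobar$ with determinant $\varepsilon$ that are flat above $p$ and unramified at the other finite places outside $\Sigma$. It is topologically generated by the traces of the $\Frob_w$ with $w\notin\Sigma$, $w\nmid p$, by \cite{Carayol2} and the Chebotarev density theorem. A basis of the universal deformation makes $R$ an algebra over
\[
R_\loc=\Bigl(\widehat{\bigotimes}_{v\in\Sigma}R_v^\square\Bigr)\cotimes
\Bigl(\widehat{\bigotimes}_{v\mid p}R_v^\fl\Bigr).
\]
Replacing each $R_v^\square$ by $R_v^{\tau_v}$ gives a finite $R_\loc$-algebra $R_\loc^\tau$. Put $R^\tau=R_\loc^\tau\otimes_{R_\loc}R$. The representation $\rho$, with $X=0$ at the places in $\Sigma^{\fun}$, defines an augmentation $\lambda$ of $R^\tau$.

\section{The local lifting rings as hypersurfaces in cones}\label{sec:local}

\subsection{Three cones}

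Let
\[
\sN=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad
\sB=\begin{pmatrix}a&b\\ c&d\end{pmatrix}
\]
be matrices of indeterminates. In a list of generators, a matrix stands for its entries. Define
\begin{align*}
C^\uni&=\cO[\sN,\sB]/(\det\sN,\ \sN\sB),\\
C^\st&=\cO[\sN,\sB]/(\det\sN,\ \sN\sB,\ \det\sB),\\
C^{\fun}&=\cO[\sN,\sB,X]/(\det\sN,\ \sN\sB,\ \det\sB,\ X\sN).
\end{align*}
In the first two rings we set $X=0$.

The two unipotent rings are related to $C^\st$ in the same way. Put $\xi=\det\sB$ if $C=C^\uni$, and $\xi=X$ if $C=C^{\fun}$. Then
\begin{equation}\label{eq:xi}
C/(\xi)=C^\st\qquad\text{and}\qquad \xi\sN=0\ \text{ in }C.
\end{equation}
For $C^\uni$, the second identity follows on multiplying $\sN\sB=0$ by the adjugate of $\sB$.

\begin{proposition}\label{prop:cones}
The rings $C^\st$, $C^\uni$ and $C^{\fun}$ are cones with invariants $(3,1)$, $(3,2)$ and $(4,2)$ respectively. Any augmentation that sends one of $\beta,a,b$ to a unit is a complete intersection point.
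\end{proposition}

\begin{proof}
\emph{Socles.} Let $\bfl=(a-\gamma,\ b-X,\ c-X,\ d-\beta)$, and put
$J=(\alpha\beta,\ \alpha\gamma,\ \beta^2,\ \gamma^2,\ \alpha^2+\beta\gamma)$.
Substituting $\sB=\smat{\gamma&X\\X&\beta}$ gives
\begin{align*}
C^\st/(\varpi,\bfl)&=k[\alpha,\beta,\gamma]/(\alpha,\beta,\gamma)^2,\\
C^\uni/(\varpi,\bfl)&=k[\alpha,\beta,\gamma]/J,\\
C^{\fun}/(\varpi,\bfl)&=k[\alpha,\beta,\gamma,X]/(J,\ X\alpha,\ X\beta,\ X\gamma,\ X^2-\beta\gamma).
\end{align*}
The first ring has its socle in degree $1$. In the other two, degree $2$ has basis $\beta\gamma$, and every variable kills this element. The nonzero products of two variables are $\beta\gamma=-\alpha^2$ and, in the last ring, $X^2=\beta\gamma$. So the multiplication pairing in degree $1$ is nondegenerate, and the socle lies in degree $2$.

\emph{Flatness and depth.} Up to sign, the equations of $C^\st$ are the $2\times2$ minors of the $2\times4$ matrix $(\sN\ \sB)$. In a Cohen--Macaulay local ring, a proper ideal of this form has height at most $3$, and its quotient is Cohen--Macaulay if the height is $3$ (Eagon--Northcott; see \cite[\S18.5]{Eisenbud}). Apply this at the maximal ideal $(\varpi,\sN,\sB)$, which has height $8$. The five elements $\varpi,\bfl$ cut out an Artinian quotient. Hence the height is $3$, and these elements form a regular sequence on the localization of $C^\st$. Being homogeneous, they are regular on $C^\st$. Thus $C^\st$ is flat, with Cohen--Macaulay special fiber of dimension $4$.

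For the other two rings, $C/(\sN)$ is $\cO[\sB]$ or $\cO[\sB,X]/(\det\sB)$. This is a domain in which $\xi\ne0$, so \eqref{eq:xi} gives an exact sequence
\[
0\longrightarrow C/(\sN)\xrightarrow{\ \xi\ }C\longrightarrow C^\st\longrightarrow0.
\]
Both ends are flat with Cohen--Macaulay special fiber of dimension $4$, so the same holds for $C$. The three rings have $7$, $7$ and $8$ variables, which gives the values of $h$.

\emph{Local equations.} Write $r_{ij}$ for the entries of $\sN\sB$. Then
\[
\beta r_{21}=-a\det\sN-\alpha r_{11},\quad
\beta r_{22}=-b\det\sN-\alpha r_{12},\quad
\beta\det\sB=ar_{12}-br_{11}.
\]
Where $\beta$ is invertible, $C^\st$ and $C^\uni$ are therefore defined by $\det\sN,r_{11},r_{12}$, and $C^{\fun}$ is defined by these and $X$.

Where $a$ is invertible, put $w=c/a$. The two equations $r_{11}=r_{21}=0$ say that $\sN=\beta\smat{-w&1\\-w^2&w}$. They imply $\det\sN=0$, $r_{12}=a^{-1}\beta\det\sB$ and $r_{22}=wr_{12}$. It remains to impose $\det\sB$ for $C^\st$, or $\beta\det\sB$ for $C^\uni$, or $\det\sB$ and $X\beta$ for $C^{\fun}$. Each total is $h$. The case of $b$ follows by exchanging the columns of $\sB$.
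\end{proof}

\subsection{Presentations of the lifting rings}

Fix $v\in\Sigma^\spe$, and put $q=q_v$ and $C=C^{\tau_v}$. Twisting by $\chi_v$ and conjugating by an element of $\GL_2(\cO)$ induce isomorphisms of lifting rings. So we may assume that the lift given by $\lambda$ is $\rho|_{G_v}=\smat{\varepsilon&*\\0&1}$.

Every lift maps $I_v$ to a pro-$p$ group. A lift is therefore given by the images of $\Frob_v$ and of a generator $\sigma$ of the pro-$p$ quotient of $I_v$, subject to $\Frob_v\sigma\Frob_v^{-1}=\sigma^q$. Let $\lambda_v$ be the augmentation of $C$ given by
\[
\sN=\rho(\sigma)-1=\begin{pmatrix}0&*\\0&0\end{pmatrix},\qquad
\sB=\rho(\Frob_v)-1=\begin{pmatrix}q-1&*\\0&0\end{pmatrix},\qquad X=0.
\]
The representation $\rho|_{G_v}$ is scalar modulo $\varpi^n$ exactly when $\varpi^n$ divides the three coordinates $\beta,a,b$ of $\lambda_v$. By Proposition \ref{prop:cones},
\begin{equation}\label{eq:point}
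\lambda_v\text{ is }\varpi^{n_v}\text{ times a complete intersection point of }C.
\end{equation}
This includes the case $n_v=0$. Let $\widehat C$ be the completion at $(\varpi,\ker\lambda_v)$. It has relative dimension $4$ over $\cO$.

\begin{proposition}\label{prop:presentation}
Put $\sA=1+X+\sB$. Then $R_v^{\tau_v}\cong\widehat C/(\det\sA-q)$, with universal lift $\Frob_v\mapsto\sA$, $\sigma\mapsto1+\sN$.
\end{proposition}

\begin{proof}
We first show that $Y=C/(\det\sA-q)$ is reduced and flat over $\cO$.

In $C^\st$ the equation reads $\tr\sB=q-1$. The geometric points of $C^\st/\varpi$ are the pairs $(\sN,\sB)$ whose images lie in a common line. They form the image of a vector bundle over $\mathbf P^1$, hence an irreducible set, and $\tr\sB$ is not constant on it. As $C^\st/\varpi$ is Cohen--Macaulay, the equation is a nonzerodivisor on it. So $Y^\st$ is flat. After inverting $p$, the equations say that $\sB/(q-1)$ is an idempotent of rank one and that $\sN$ comes from a map $\operatorname{coker}\sB\to\operatorname{im}\sB$. This describes a line bundle over a smooth conjugacy class, so $Y^\st$ is reduced.

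In the other two cases $Y/(\sN)$ is
\[
\cO[\sA]/(\det\sA-q)\qquad\text{or}\qquad
\cO[u^{\pm1},a,b,c]\big/\bigl(a(qu^{-1}-u-a)-bc\bigr),
\]
where $u=1+X$. Each is a flat domain in which $\xi\neq0$. By \eqref{eq:xi}, an element of the kernel of $Y\to Y^\st\times Y/(\sN)$ has the form $\xi y$ with $y\in(\sN)$, and so is zero. Hence $Y$ is reduced and flat.

The $\Ebar$-points of $Y^\st$ are the conjugates of the pairs $\sA=\smat{q&*\\0&1}$, $\sN=\smat{0&*\\0&0}$. By \eqref{eq:xi}, the remaining points of $Y$ have $\sN=0$. In the two unipotent cases, the points with $\sN=0$ are all the matrices $\sA$ of determinant $q$, together with an eigenvalue $1+X$ if $\tau_v=\fun$. The relation $\sA(1+\sN)=(1+\sN)^q\sA$ holds at all these points, hence in $Y$.

The stated formulas therefore define a lift over the completion $\widehat Y$. The resulting map from $R_v^\square$, or from $R_v^\square[[X]]$, to $\widehat Y$ is surjective. The ring $\widehat Y$ is flat, it is reduced because $Y$ is excellent, and it has the points that define $R_v^{\tau_v}$.
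\end{proof}

\section{Wiles defect of global deformation rings and Hecke algebras}\label{sec:global}

Let $D/F$ be a quaternion algebra whose finite ramification set is $\Sigma^\st$ and which is split at no more than one infinite place. Let the level $K=\prod K_v$ be maximal outside $\Sigma$ and at $\Sigma^\st$. At the remaining places take
\[
K_v=\begin{cases}
U_0(v)&v\in\Sigma^\uni\cup\Sigma^{\fun},\\
U_0(v^{a_v})&v\in\Sigma^\mn,\\
U_0(v^{a_v+2})&v\in\Sigma^\square.
\end{cases}
\]
Consider the part with trivial central character of $H^1(X_K,\cO)$ if $X_K$ is a Shimura curve, or of $H^0(X_K,\cO)$ if it is a Shimura set. It carries operators $T_w$ for $w\notin\Sigma$, $w\nmid p$, and $U_v$ for $v\in\Sigma^\spe$. Let $H$ be its localization at the maximal ideal given by the eigenvalues of $f$. Let $\T^\tau$ be the $\cO$-algebra of endomorphisms of $H[1/p]$ generated by the $T_w$ and by the $U_v$ with $v\in\Sigma^{\fun}$. It is finite and flat over $\cO$. In \cite{BKM2} it is denoted $\overline{\T}{}^\tau$; see also Remark \ref{rem:conventions}.

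\subsection{The unrestricted deformation ring}

Call an $\Ebar$-point of $R$ \emph{modular} if it is the representation $\rho_\pi$ attached to a cuspidal automorphic representation $\pi$ of $\GL_2$ over $F$ that has parallel weight two and trivial central character and is unramified outside $\Sigma$. The global input is the following collection of known results. It involves none of the rings of \S\ref{sec:local}.

\begin{theorem}\label{thm:patching}
There exist a power series ring $R_\infty$ over $R_\loc$, a sequence $\bfy$ of $\dim R_\infty-1$ elements of its maximal ideal, a surjection $R_\infty/(\bfy)\to R$ of $R_\loc$-algebras, and an $R_\infty$-module $M_\infty$, with the following properties.
\begin{enumerate}
\item $M_\infty$ is finite free over the power series ring $\cO[[\bfy]]$.
\item $R_\infty$ acts on $M=M_\infty/\bfy M_\infty$ through $R$. The action on $M\otimes_\cO\Ebar$ is diagonalizable, and the characters that occur are exactly the modular points.
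\item $R_\infty$ is regular at every modular point.
\item Every irreducible component of $\Spec R_\infty$ contains a modular point.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are the Taylor--Wiles--Kisin construction \cite{TW}, \cite[\S3]{Kisin}. It is applied to a quaternion algebra split at all finite places, with level $U_0(v^{a_v+2})$ at every $v\in\Sigma$; every lift has conductor exponent at most $a_v+2$. For accounts that include Shimura curves see \cite[\S4]{Manning} and \cite{MS}. Part (3) follows from local--global compatibility and the genericity of each $\pi_v$, which give $H^2(G_v,\operatorname{ad}^0\rho_\pi)=0$ for $v\in\Sigma$; see \cite[\S1]{Allen}. Part (4) is \cite[Corollary 3.1.7]{Gee}. The ordinarity hypothesis there is met by $f$, because each $R_v^\fl$ is a domain.

We recall the usual consequence (compare \cite[Theorem 6.3]{BKM1}).

\begin{proposition}\label{prop:unrestricted}
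We have $R=R_\infty/(\bfy)$. This ring is finite over $\cO$, and $R\otimes_\cO\Ebar=\prod_\pi\Ebar$, the product being over the modular points.
\end{proposition}

\begin{proof}
By (1), $M_\infty$ is a maximal Cohen--Macaulay module, so its support is a union of components. Each component contains a modular point by (4). That point lies in the support by (2), and on no other component by (3). Hence the support is all of $\Spec R_\infty$.

It follows that $M$ has full support over $R'=R_\infty/(\bfy)$, so $R'/\varpi$ is Artinian. As $R_\infty$ is a complete intersection, $(\bfy,\varpi)$ is a regular sequence and $R'$ is finite flat over $\cO$. Every point of $R'[1/p]$ is modular by (2). At such a point $M_\infty$ is free of positive rank, by (3) and the Auslander--Buchsbaum formula. So $R'$ acts faithfully on $M$, and the assertions follow from (2).
\end{proof}

\subsection{The main theorem}

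\begin{lemma}\label{lem:generic}
There is an isomorphism $R^\tau\otimes_\cO\Ebar\cong\T^\tau\otimes_\cO\Ebar$ that takes the trace of $\Frob_w$ to $T_w$, and $u_v$ to $U_v$ for $v\in\Sigma^{\fun}$. The module $\Phi_\lambda(R^\tau)$ is finite.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:unrestricted},
\[
R^\tau\otimes_\cO\Ebar=\prod_\pi\bigotimes_{v\in\Sigma}A_{\pi,v},
\qquad A_{\pi,v}=R_v^{\tau_v}\otimes_{R_v^\square,\,\rho_\pi}\Ebar.
\]
The factor at $\pi$ is nonzero exactly when each $\rho_\pi|_{G_v}$ satisfies the condition $\tau_v$, with $\fun$ read as $\uni$. For such $\pi$ we have $A_{\pi,v}=\Ebar$ if $v\notin\Sigma^{\fun}$. For $v\in\Sigma^{\fun}$, Proposition \ref{prop:presentation} gives two cases.
\begin{itemize}
\item If $\rho_\pi$ is ramified at $v$, then $X\sN=0$ forces $X=0$. So $A_{\pi,v}=\Ebar$, with $u_v=\chi_v(\Frob_v)$.
\item If $\rho_\pi$ is unramified at $v$, the only equation for $X$ is $\det\sB=0$. Let $P_{\pi,v}$ be the characteristic polynomial of $\rho_\pi(\Frob_v)$. Then $A_{\pi,v}$ is the factor of $\Ebar[u_v]/(P_{\pi,v}(u_v))$ belonging to the roots congruent to $\chi_v(\Frob_v)$.
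\end{itemize}

By the Jacquet--Langlands correspondence and local--global compatibility \cite{Carayol1,Taylor}, the same representations $\pi$ occur in $H\otimes_\cO\Ebar$. Each contributes one or two copies of the tensor product of its local spaces of $K_v$-invariants, localized at $U_v\equiv\chi_v(\Frob_v)$ for $v\in\Sigma^\spe$.

Let $v\in\Sigma^{\fun}$. If $\pi_v$ is ramified, $\pi_v^{K_v}$ is a line on which $U_v=\chi_v(\Frob_v)$. If $\pi_v$ is unramified, $\pi_v^{K_v}$ is the plane of old vectors. On it $U_v$ is not scalar and has characteristic polynomial $P_{\pi,v}$. In both cases $U_v$ generates the algebra $A_{\pi,v}$ on the localized space. The $T_w$ separate the different $\pi$ by strong multiplicity one, and the isomorphism follows.

Finally, $\rho$ is ramified at each $v\in\Sigma^\spe$, because the Satake parameters of a generic unramified representation do not have ratio $q_v$. So the factor at $f$ is $\Ebar$, and $\Phi_\lambda(R^\tau)$ is finite.
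\end{proof}

\begin{theorem}\label{thm:main}
Under the hypotheses of \S\ref{sec:def}, we have $R^\tau\cong\T^\tau$ and
\[
\delta_\lambda(R^\tau)=\delta_\lambda(\T^\tau)
=\sum_{v\in\Sigma^\st}\frac{2n_v}{e}
+\sum_{v\in\Sigma^{\fun}}\frac{2n_v}{e}
+\sum_{v\in\Sigma^\uni}\frac{n_v}{e}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:unrestricted}, the ring $R^\tau$ is finite over $\cO$ and equals $R_\infty^\tau/(\bfy)$, where $R_\infty^\tau=R_\loc^\tau\otimes_{R_\loc}R_\infty$ is a power series ring over $R_\loc^\tau$.

For $v\in\Sigma^\spe$, Proposition \ref{prop:presentation} presents $R_v^{\tau_v}$ by one equation in a completed cone of relative dimension $4$. By Proposition \ref{prop:standard}, every other local factor is a power series ring modulo a regular sequence. For each factor, the relative dimension of the ambient ring minus the number of equations is the relative dimension of the corresponding factor of $R_\loc$. Since $\bfy$ has $\dim R_\infty-1$ elements, $R^\tau$ is the quotient of a ring
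\[
A=\Bigl(\widehat{\bigotimes}_{v\in\Sigma^\spe}\widehat C^{\tau_v}\Bigr)[[z_1,\dots,z_j]]
\]
by $\dim A-1$ elements.

By \eqref{eq:point} and Lemma \ref{lem:generic}, Theorem \ref{thm:algebra} applies. It shows that $R^\tau$ is flat, and with Proposition \ref{prop:cones} it gives the stated value of $\delta_\lambda(R^\tau)$. Both $R^\tau$ and $\T^\tau$ now embed in their generic fibers. The isomorphism of Lemma \ref{lem:generic} matches their $\cO$-algebra generators, so it restricts to $R^\tau\cong\T^\tau$.
\end{proof}

\begin{remark}\label{rem:conventions}
We compare our conventions with those of \cite{BKM2}.
\begin{enumerate}
\item Localizing at $U_v$ for $v\in\Sigma^\st\cup\Sigma^\uni$ affects $\T^\tau$ only if $q_v\equiv-1\pmod p$. It then fixes the sign $\chi_v(\Frob_v)$, as \cite[\S4]{BKM2} does on the Galois side.
\item Since $p$ is odd, every eigenform of level $K$ congruent to $f$ is a twist of one with trivial central character by an unramified character of $p$-power order. So one obtains the same algebra by imposing the central character through a quotient of the Hecke algebra.
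\item The operators $T_w$ with $w\mid p$ already lie in $\T^\tau$. Each is the trace of the linearized Frobenius on the Fontaine--Laffaille module of the universal deformation.
\item We define minimality by the conductor, which is what the level $U_0(v^{a_v})$ detects. No hypothesis on vexing primes is then needed. If $\rhobar^{I_v}=0$, the minimally ramified ring of \cite{CHT} may be a proper quotient of our $R_v^\mn$. It is a power series ring in three variables, so the computation of $\delta_\lambda(R^\tau)$ is the same with that ring.
\end{enumerate}
\end{remark}

\subsection{Some remarks about the $\varphi$-unipotent coefficient}\label{sec:slip}

The remarks here are not used in any proof.

\begin{itemize}
\item The two formulas do differ in examples. Choose a place $v\nmid p$, prime to the level, that splits completely in the field cut out by $\rhobar$. Level raising gives a lift that is Steinberg at $v$, and this lift has $n_v\ge1$.

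\item The value $3n_v/e$ comes from the last corollary of \cite[\S5.3]{BKM2}. In the notation used there, put $\mathfrak a=(s,t,q-1)$. The order of a lattice quotient $\Lambda^{\fun}/\widetilde\Lambda$ is given as $\#\,\mathfrak a^3/((s+t)t)$. This cannot be right, since $(s+t)t\notin\mathfrak a^3$ when $s$, $t$, $s+t$ and $q-1$ have the same positive valuation. At $\lambda$, the nonzero differentials of the nine equations are, up to sign,
\begin{gather*}
t\,dX,\qquad t\,d\gamma,\qquad s\,d\gamma,\qquad (q-1)\,d\gamma,\\
(q-1)\,da+s\,dc,\qquad t\,dc+(q-1)\,d\alpha,\qquad t\,da-s\,d\alpha.
\end{gather*}
Their $4\times4$ minors generate $t\mathfrak a^3$. For the cover, the corresponding ideal is recorded there as $(s+t)t^2\mathfrak a$. So the order is $\#\,\mathfrak a^2/((s+t)t)$. With this exponent, the remaining formulas of that section give $D_{1,\lambda}=5n_v/e$ and $c_{1,\lambda}=3n_v/e$. Their difference is our value $2n_v/e$.

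\item The $\varphi$-unipotent coefficient cannot exceed the Steinberg one. Suppose that $\Sigma^{\fun}=\{v\}$ and $\Sigma^\st=\varnothing$. Then $T=R^\tau$ is Gorenstein, and $T'=T/(X)$ is the ring with the Steinberg condition at $v$. Put $j=\ell(\cO/\lambda(T[X]))$. Gorenstein duality gives $\ell(\Psi_\lambda(T))=\ell(\Psi_\lambda(T'))+j$; this is the last lemma of the appendix to \cite{BKM2}. The kernel of $\Phi_\lambda(T)\to\Phi_\lambda(T')$ is generated by $X$, so its length is at most $j$. Hence $\delta_\lambda(T)\le\delta_\lambda(T')$.
\end{itemize}

\section{The cohomological Wiles defect at minimal level}\label{sec:modules}

Let $T$, $\lambda$ and $\frp$ be as in the introduction. For a $T$-module $M$ that is finite free over $\cO$, with $M[\frp]\neq0$, one sets
\[
\Psi_\lambda(M)=\frac{M}{M[\frp]+M[T[\frp]]},\qquad
\delta_\lambda(M)=\frac1e\Bigl(\ell(\Phi_\lambda(T))-\frac{\ell(\Psi_\lambda(M))}{\operatorname{rank}_\cO M[\frp]}\Bigr).
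\]

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The level is squarefree and prime to $p$, so the irreducibility of $\rhobar_f$ implies absolute irreducibility over $\Q(\zeta_p)$ \cite[Lemma 3.24]{DDT}. Apply Theorem \ref{thm:main}, taking $\Sigma^\st$ to be the primes dividing $Q$ and $\Sigma^\mn$ the primes dividing $N$. This gives the defects of the two rings.

For the module we use an earlier published comparison, a route noted after Theorem 6.5 of \cite{BKM2}. Under the hypotheses of Theorem \ref{thm:intro},
\[
\ell(\Psi_\lambda(H))=\operatorname{rank}_\cO H[\frp]\cdot\ell(\Psi_\lambda(\T^\st)).
\]
This is \cite[Theorem 8.1, Corollary 8.3]{BKM1}, which rests on \cite[Theorem 1.2]{Manning} and evaluates neither side. It gives $\delta_\lambda(H)=\delta_\lambda(\T^\st)$.
\end{proof}

\end{document}
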